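\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\nw}{\nu_{\vec w}}
\newcommand{\Aw}{[\vec w]_{A_{\vec P}}}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}
\newcommand{\dm}{\,\frac{dy\,dt}{t^{n+1}}}

\begin{document}

\title[Weighted bounds for multilinear square functions: a short proof]
{A short proof of the weighted bounds for multilinear square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider exponents $1<p_1,\dotsc,p_m<\infty$ with $1/p=\sum_i1/p_i$, a multiple weight $\vec w\in A_{\vec P}$, and a multilinear square function $S_{\alpha,\psi}$ of aperture $\alpha\geq1$. We give a short, self-contained proof of the inequality
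\[
\|S_{\alpha,\psi}(\vec f)\|_{L^p(\nw)}\leq C\alpha^{mn}\Aw^{\max(\frac12,\frac{p_1'}{p},\dotsc,\frac{p_m'}{p})}\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)}
\]
of Bui and Hormozi. We cut the cone into slabs by one stopping time, place each slab inside a wider cone, and sum the tails of the kernel by telescoping. No oscillation estimate, grand maximal operator or dyadic shift is needed, and the smoothness of the kernel enters only through the unweighted endpoint estimate.
\end{abstract}

\maketitle

\section{Introduction}

The study of how weighted operator norms grow with the $A_p$ constant began with Buckley's bound $\|M\|_{L^p(w)}\lesssim[w]_{A_p}^{1/(p-1)}$ for the maximal function \cite{Bu}. For a Calder\'on--Zygmund operator $T$, Hyt\"onen \cite{Hyt} obtained
\[
\|T\|_{L^p(w)}\lesssim[w]_{A_p}^{\max(1,\frac1{p-1})},\qquad 1<p<\infty .
\]
Simpler proofs, all based on domination by sparse operators, were found by Lerner \cite{Ler13,Ler16} and Lacey \cite{La}. Multilinear versions are due to Dami\'an, Lerner and P\'erez \cite{DLP} and to Li, Moen and Sun \cite{LMS}.

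For a linear square function of aperture $\alpha\geq1$, the corresponding estimate is
\[
\|S_{\alpha}\|_{L^p(w)}\lesssim\alpha^n[w]_{A_p}^{\max(\frac12,\frac1{p-1})};
\]
see Lerner \cite{Ler11,Ler14} and also \cite{CR}. Bui and Hormozi \cite{BH} extended it to multilinear square functions. The purpose of this note is to prove their theorem in a simpler way. We first describe their setting.

Let $\psi(x,\vec y)$ be a measurable kernel on $\Rn\times(\Rn)^m$, and let $A,\delta,\gamma>0$.

\smallskip\noindent\emph{Size condition:}
\begin{equation}\label{size}
|\psi(x,\vec y)|\leq \frac{A}{(1+\sum_j|x-y_j|)^{mn+\delta}} .
\end{equation}
\emph{Smoothness condition:} if $\vec y\,'$ is obtained from $\vec y$ by replacing one entry $y_i$ by $y_i+h$, where $|h|<\frac12|x-y_i|$, then
\begin{equation}\label{smooth}
|\psi(x,\vec y)-\psi(x,\vec y\,')|\leq \frac{A|h|^\gamma}{(1+\sum_j|x-y_j|)^{mn+\delta+\gamma}} .
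\end{equation}
A similar condition in $x$ is assumed in \cite{BH}; we do not need it. Put
\[
\psi_t(\vec f)(y)=\frac1{t^{mn}}\int_{(\Rn)^m}\psi\Big(\frac yt,\frac{\vec z}t\Big)\prod_{i=1}^mf_i(z_i)\,d\vec z
\]
and $\Gamma_\alpha(x)=\{(y,t)\in\mathbb R^{n+1}_+:|x-y|<\alpha t\}$. The two square functions are
\begin{align*}
S_{\alpha,\psi}(\vec f)(x)&=\Big(\int_{\Gamma_\alpha(x)}|\psi_t(\vec f)(y)|^2\dm\Big)^{1/2},\\
g^*_{\lambda,\psi}(\vec f)(x)&=\Big(\int_{\mathbb R^{n+1}_+}\Big(\frac t{t+|x-y|}\Big)^{n\lambda}|\psi_t(\vec f)(y)|^2\dm\Big)^{1/2}.
\end{align*}
The last standing assumption is that
\begin{equation}\label{apriori}
\|g^*_{\lambda,\psi}(\vec f)\|_{L^r}\leq C\prod_{i=1}^m\|f_i\|_{L^{r_i}}
\end{equation}
for some $\lambda>2m$, some $1\leq r_1,\dotsc,r_m\leq\infty$ and $0<r<\infty$ with $1/r=\sum_i1/r_i$.

These assumptions give the endpoint estimate \cite{XY,SXY}
\begin{equation}\label{weak}
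|\{S_{1,\psi}(\vec f)>u\}|\leq C\Big(\frac1u\prod_{i=1}^m\|f_i\|_{L^1}\Big)^{1/m},\qquad u>0,
\end{equation}
which we use only for bounded, compactly supported $f_i$. This is also the starting point of \cite{BH}, where it is quoted. For completeness, a brief proof is included in the Appendix.

\begin{theorem}[\cite{BH}]\label{thm:S}
Suppose that $1<p_1,\dotsc,p_m<\infty$, $1/p=\sum_i1/p_i$ and $\vec w\in A_{\vec P}$, and set
\[
\beta=\max\Big(\frac12,\frac{p_1'}p,\dotsc,\frac{p_m'}p\Big).
\]
Then, for every $\alpha\geq1$ and all $f_i\in L^{p_i}(w_i)$,
\[
\|S_{\alpha,\psi}(\vec f)\|_{L^p(\nw)}\leq C_{n,m,\psi,\vec P}\,\alpha^{mn}\Aw^{\beta}\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)} .
\]
\end{theorem}

Summing over dyadic apertures gives the companion result.

\begin{theorem}[\cite{BH}]\label{thm:g}
With the same notation, for every $\lambda>2m$,
\[
\|g^*_{\lambda,\psi}(\vec f)\|_{L^p(\nw)}\leq C_{n,m,\psi,\vec P,\lambda}\,\Aw^{\beta}\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)} .
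\]
\end{theorem}

The power $\alpha^{mn}$ cannot be lowered \cite{CHIRSY}. Our proof shows that both theorems hold for every kernel satisfying just \eqref{size} and \eqref{weak}.

The proof in \cite{BH} smooths the cone, estimates the local mean oscillation of the resulting function, and applies Lerner's oscillation formula. This leaves averages over all the dilates $2^lQ$ of the sparse cubes, which are removed by the theory of Lerner and Nazarov \cite{LN} (see also \cite{CR}). Hormozi, Sawano and Yabuta \cite{HSY} treat Dini kernels with a grand maximal operator instead, but their linear sparse bound carries an extra factor $\log^{3/2}(2+\alpha)$.

We replace all of this by Proposition~\ref{prop:sparse}, whose proof takes about a page. The stopping cubes containing $x$ cut $\Gamma_\alpha(x)$ into slabs. Each slab lies in a wider cone whose vertex is outside the exceptional set, so no oscillation has to be estimated. The function is localized to these same cubes one at a time, and each error is controlled by the averages on the preceding cube. Thus the dilates $2^lQ$ never enter the sparse bound, and no auxiliary dyadic grids are needed.

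The ingredients have precedents. Comparison with a wider cone is familiar from good-$\lambda$ inequalities for the area integral; see \cite{CMS}. Localization along stopping cubes comes from \cite{La,Ler16}. Zorin-Kranich \cite{ZK} obtained the sharp aperture by a direct stopping time for the linear intrinsic square function, where the test functions have compact support and there are no tails. A general principle that applies to square functions is given in \cite{LLO}. Closest to our treatment of the tails is the balayage principle of Di Plinio \cite[Proposition~3.1]{DP}, used there for a linear intrinsic square function. It also charges tails to larger stopping cubes, after a bound with tailed coefficients has been derived from a separate stopping principle. Here a telescoping sum does this directly. Theorem~\ref{thm:sparse} and Lemma~\ref{lem:aperture} are known in substance, and we give short proofs of both.

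Section~\ref{sec:prelim} fixes notation and states the weighted bound for sparse operators. Section~\ref{sec:weak} extends \eqref{weak} to all apertures, and Section~\ref{sec:proof} proves the main results. We abbreviate $S_\alpha=S_{\alpha,\psi}$. Constants implied by $\lesssim$ never depend on $\alpha$, $\vec w$, $\vec f$ or the cubes involved.

\section{Preliminaries}\label{sec:prelim}

Cubes are half-open with sides parallel to the axes. We write $\ell(Q)$ for the side length, $cQ$ for the concentric dilate, and $\avg fQ=|Q|^{-1}\int_Qf$.

\subsection{Multiple weights}
Given weights $w_1,\dotsc,w_m$, let $\nu=\nw=\prod_iw_i^{p/p_i}$ and $\sigma_i=w_i^{1-p_i'}$. Following \cite{LOPTT}, $\vec w\in A_{\vec P}$ means that
\[
\Aw=\sup_Q\,\avg{\nu}{Q}\prod_{i=1}^m\avg{\sigma_i}{Q}^{p/p_i'}<\infty .
\]
For a measurable set $E$ put $D(E)=\nu(E)^{1/p}\prod_i\sigma_i(E)^{1/p_i'}$. Since $\nu^{1/p}\prod_i\sigma_i^{1/p_i'}=1$ and $1/p+\sum_i1/p_i'=m$, H\"older's inequality and the definition of $\Aw$ give
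\begin{equation}\label{D}
|E|^m\leq D(E),\qquad D(Q)\leq\Aw^{1/p}|Q|^m\quad\text{for every cube }Q .
\end{equation}

\subsection{Maximal functions}
Let $M$ be the centered Hardy--Littlewood maximal operator over balls. It is of weak type $(1,1)$, and for $\ell,\varepsilon>0$,
\begin{equation}\label{poisson}
\int_{\Rn}\frac{\ell^\varepsilon|f(z)|}{(\ell+|x-z|)^{n+\varepsilon}}\,dz\leq C_{n,\varepsilon}Mf(x).
\end{equation}
For a locally integrable weight $\mu$, let $M_\mu f(x)$ be the supremum of $\mu(R)^{-1}\int_R|f|\mu$ over the cubes $R$ centered at $x$. By the Besicovitch covering theorem,
\begin{equation}\label{besic}
\|M_\mu f\|_{L^s(\mu)}\leq C_{n,s}\|f\|_{L^s(\mu)},\qquad 1<s\leq\infty .
\end{equation}
If $x\in Q$, the cube of side $6\ell(Q)$ centered at $x$ lies between $5Q$ and $7Q$. Hence
\begin{equation}\label{centered}
\int_{5Q}|f|\mu\leq\mu(7Q)\inf_QM_\mu f .
\end{equation}

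\subsection{Dyadic cubes and sparse families}
By $\mathcal D(Q)$ we denote the collection consisting of $Q$ and all cubes obtained from it by repeated bisection. A family $\mathcal S$ of cubes is \emph{sparse} if there are pairwise disjoint measurable sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\geq|Q|/2$. For a fixed $\vec f$ we write
\[
a(Q)=\prod_{i=1}^m\avg{|f_i|}{5Q},\qquad
\mathcal A_{\mathcal S}(\vec f)=\Big(\sum_{Q\in\mathcal S}a(Q)^2\chi_Q\Big)^{1/2}.
\]

\begin{theorem}\label{thm:sparse}
Let $\vec P$, $\vec w$ and $\beta$ be as in Theorem~\ref{thm:S}. For every sparse family $\mathcal S$,
\[
\|\mathcal A_{\mathcal S}(\vec f)\|_{L^p(\nu)}\lesssim\Aw^{\beta}\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)} .
\]
\end{theorem}

The proof is given in Section~\ref{sec:proof}. It follows the method of \cite{Mo,LMS,BH}. The use of centered maximal functions in place of several dyadic grids is taken from \cite[Appendix]{Ler16}.

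\section{Weak type estimate for square functions}\label{sec:weak}

The next lemma is the change of aperture argument of \cite[Lemma~2.1]{Ler14} and \cite[Lemma~3.1]{BH}, which goes back to \cite[p.~315]{To}.

\begin{lemma}\label{lem:aperture}
If $\alpha\geq1$, $u>0$ and the $f_i$ are bounded with compact support, then
\[
|\{S_\alpha(\vec f)>u\}|\lesssim\alpha^n\Big(\frac1u\prod_{i=1}^m\|f_i\|_{L^1}\Big)^{1/m}.
\]
\end{lemma}

\begin{proof}
Normalize $\|f_i\|_{L^1}=1$, and let
\[
O=\{S_1(\vec f)>u\},\qquad U=\{M\chi_O>\tfrac12(2\alpha)^{-n}\}.
\]
By \eqref{weak}, $|U|\lesssim\alpha^n|O|\lesssim\alpha^nu^{-1/m}$. If $B(y,\alpha t)$ contains a point $x\notin U$, then $B(y,t)\subset B(x,2\alpha t)$, so $O$ fills at most half of $B(y,t)$. Thus $|B(y,\alpha t)\setminus U|\leq2\alpha^n|B(y,t)\setminus O|$ for all $(y,t)$. Fubini's theorem and \eqref{weak} give
\[
\int_{U^c}S_\alpha(\vec f)^2\leq2\alpha^n\int_{O^c}S_1(\vec f)^2
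\leq4\alpha^n\int_0^us\,|\{S_1(\vec f)>s\}|\,ds\lesssim\alpha^nu^{2-1/m}.
\]
Now apply Chebyshev's inequality on $U^c$.
\end{proof}

\section{Proof of main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $q=\min(p,2)$ and $s=(p/q)'\in(1,\infty]$. The number $\tau=p\beta$ satisfies $\tau\geq p/q\geq1$ and $\tau\geq p_i'$. Fix $Q\in\mathcal S$ and write $E=E_Q$. We have $E\subset7Q$, and $|Q|^m\leq2^mD(E)$ by \eqref{D}. Therefore
\[
\Big(\frac{\nu(7Q)}{\nu(E)}\Big)^{1/q}\prod_{i=1}^m\frac{\sigma_i(7Q)}{\sigma_i(E)}
\leq\Big(\frac{D(7Q)}{D(E)}\Big)^\tau
\lesssim\Aw^\beta\Big(\frac{|Q|^m}{D(E)}\Big)^\tau
\lesssim\Aw^\beta\frac{|Q|^m}{D(E)} .
\]
Rearranging and taking the $q$th power, we get
\begin{equation}\label{onecube}
\nu(7Q)\prod_{i=1}^m\Big(\frac{\sigma_i(7Q)}{|Q|}\Big)^q\lesssim\Aw^{\beta q}\,\nu(E)^{1/s}\prod_{i=1}^m\sigma_i(E)^{q/p_i}.
\end{equation}
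Put $u_i=|f_i|/\sigma_i$, so that $\|u_i\|_{L^{p_i}(\sigma_i)}=\|f_i\|_{L^{p_i}(w_i)}$. Let $h\geq0$ with $\|h\|_{L^s(\nu)}=1$. By \eqref{centered} and \eqref{onecube},
\[
a(Q)^q\int_Qh\nu\lesssim\Aw^{\beta q}\,\|\chi_{E_Q}M_\nu h\|_{L^s(\nu)}\prod_{i=1}^m\|\chi_{E_Q}M_{\sigma_i}u_i\|_{L^{p_i}(\sigma_i)}^q .
\]
Sum over $Q$, using H\"older's inequality with $1/s+\sum_iq/p_i=1$, the disjointness of the sets $E_Q$, and \eqref{besic}. Since $q\leq2$, this yields
\[
\int\mathcal A_{\mathcal S}(\vec f)^q\,h\nu\leq\sum_{Q\in\mathcal S}a(Q)^q\int_Qh\nu\lesssim\Aw^{\beta q}\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)}^q .
\]
The supremum of the left side over $h$ is $\|\mathcal A_{\mathcal S}(\vec f)\|_{L^p(\nu)}^q$.
\end{proof}

We come to the main step.

\begin{prop}\label{prop:sparse}
Let $\alpha\geq1$, and let $f_1,\dotsc,f_m$ be bounded and supported in a cube $Q_0$. There is a sparse family $\mathcal S\subset\mathcal D(Q_0)$ such that, for a.e.\ $x\in Q_0$,
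\begin{equation}\label{domination}
\int_{\Gamma_\alpha(x)\cap\{\alpha t\leq\ell(Q_0)\}}|\psi_t(\vec f)(y)|^2\dm\lesssim\alpha^{2mn}\mathcal A_{\mathcal S}(\vec f)(x)^2 .
\end{equation}
\end{prop}

\begin{proof}
\emph{The cubes.} Let $\kappa=1+2\sqrt n$ and $\vec f_Q=(f_1\chi_{5Q},\dotsc,f_m\chi_{5Q})$. Define
\[
\Omega_Q=\big\{S_{\kappa\alpha}(\vec f_Q)>K\alpha^{mn}a(Q)\big\}\cup\bigcup_{i=1}^m\big\{M(f_i\chi_{5Q})>K\avg{|f_i|}{5Q}\big\}.
\]
This set is open, since the functions involved are lower semicontinuous by Fatou's lemma. Lemma~\ref{lem:aperture} and the weak type of $M$ give $|\Omega_Q|\lesssim(K^{-1/m}+K^{-1})|Q|$. Fix $K$, independent of $\alpha$, $Q$ and $\vec f$, so that $|\Omega_Q|\leq|Q|/2$.

Call the maximal cubes of $\mathcal D(Q)$ contained in $\Omega_Q$ the \emph{successors} of $Q$. They are proper subcubes of $Q$, and they partition $Q\cap\Omega_Q$. Let $\mathcal S$ consist of $Q_0$, its successors, their successors, and so on. This family is sparse, with $E_Q=Q\setminus\Omega_Q$. Its $k$th generation has measure at most $2^{-k}|Q_0|$, so a.e.\ $x\in Q_0$ lies in only finitely many of its cubes.

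Fix such an $x$, and let $Q_0\supsetneq Q_1\supsetneq\dots\supsetneq Q_J$ be those cubes. Put $\ell_j=\ell(Q_j)$ and $\ell_{J+1}=0$. For each $j\leq J$ there is a point
\begin{equation}\label{goodpoint}
\xi_j\notin\Omega_{Q_j}\quad\text{with}\quad|x-\xi_j|\leq2\sqrt n\,\ell_{j+1}.
\end{equation}
Indeed, we may take $\xi_J=x$. For $j<J$, the dyadic parent of $Q_{j+1}$ contains such a point, by maximality.

\smallskip
\emph{The slabs.} The region in \eqref{domination} is the disjoint union of the slabs
\[
Z_k=\{(y,t)\in\Gamma_\alpha(x):\ell_{k+1}<\alpha t\leq\ell_k\},\qquad0\leq k\leq J .
\]
On $Z_k$ we have $|y-\xi_k|<\alpha t+2\sqrt n\,\ell_{k+1}\leq\kappa\alpha t$. Thus $Z_k\subset\Gamma_{\kappa\alpha}(\xi_k)$, and
\begin{equation}\label{slab}
\int_{Z_k}|\psi_t(\vec f_{Q_k})(y)|^2\dm\leq S_{\kappa\alpha}(\vec f_{Q_k})(\xi_k)^2\leq K^2\alpha^{2mn}a(Q_k)^2 .
\end{equation}

\smallskip
\emph{The tails.} Let $(y,t)\in Z_k$ and $j<k$, and write $\ell=\ell_{j+1}$. Then $|y-x|<\alpha t\leq\ell$, so $y\in3Q_{j+1}$ and $|y-\xi_j|\leq\kappa\ell$. The difference $\psi_t(\vec f_{Q_j})(y)-\psi_t(\vec f_{Q_{j+1}})(y)$ is an integral over $\vec z\in(5Q_j)^m\setminus(5Q_{j+1})^m$. On this set $\rho=\sum_i|y-z_i|$ is at least $\ell$, and hence $\ell+|\xi_j-z_i|\leq(\kappa+2)\rho$ for every $i$. By \eqref{size},
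\[
\frac1{t^{mn}}\Big|\psi\Big(\frac yt,\frac{\vec z}t\Big)\Big|\leq\frac{At^\delta}{\rho^{mn+\delta}}
\lesssim\Big(\frac t\ell\Big)^\delta\prod_{i=1}^m\frac{\ell^{\delta/m}}{(\ell+|\xi_j-z_i|)^{n+\delta/m}} .
\]
With $\theta_j(t)=(t/\ell_{j+1})^\delta\chi_{(0,\ell_{j+1}]}(t)$, we conclude from \eqref{poisson} and \eqref{goodpoint} that
\begin{equation}\label{tail}
|\psi_t(\vec f_{Q_j})(y)-\psi_t(\vec f_{Q_{j+1}})(y)|\lesssim\theta_j(t)\prod_{i=1}^mM(f_i\chi_{5Q_j})(\xi_j)\lesssim\theta_j(t)\,a(Q_j).
\end{equation}
Since $\ell_{j+1}\leq\ell_j/2$, we have $\sum_{j<J}\theta_j(t)\lesssim1$. Also $\vec f=\vec f_{Q_0}$. Summing \eqref{tail} over $j<k$ and using the Cauchy--Schwarz inequality, we obtain on $Z_k$
\[
|\psi_t(\vec f)(y)|^2\lesssim|\psi_t(\vec f_{Q_k})(y)|^2+\sum_{j<J}\theta_j(t)\,a(Q_j)^2 .
\]
Integrate over $Z_k$ and sum in $k$. By \eqref{slab} and the identity
\[
\int_{\Gamma_\alpha(x)}\theta_j(t)\dm=\frac{|B(0,1)|}{\delta}\,\alpha^n,
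\]
the left side of \eqref{domination} is at most a constant times $(\alpha^{2mn}+\alpha^n)\sum_{j\leq J}a(Q_j)^2$. The last sum equals $\mathcal A_{\mathcal S}(\vec f)(x)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Suppose first that the $f_i$ are bounded with compact support. Apply Proposition~\ref{prop:sparse} and Theorem~\ref{thm:sparse} with $Q_0=[-R,R)^n$ and $R$ large. As $R\to\infty$, the left side of \eqref{domination}, multiplied by $\chi_{Q_0}(x)$, increases to $S_\alpha(\vec f)(x)^2$. The theorem follows by monotone convergence.

Now let $f_i\in L^{p_i}(w_i)$ be arbitrary, and let $Q$ be the cube of side $t$ centered at $y$. By \eqref{size}, H\"older's inequality and \eqref{D}, the integral defining $\psi_t(\vec f)(y)$ converges absolutely, being bounded by a multiple of
\[
\sum_{k\geq0}2^{-k\delta}\prod_{i=1}^m\avg{|f_i|}{2^kQ}\lesssim\Aw^{1/p}\,\nu(Q)^{-1/p}\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)} .
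\]
Apply the first case to $f_i\chi_{\{|f_i|\leq N\}\cap B(0,N)}$ and let $N\to\infty$, using dominated convergence in $\psi_t$ and then Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:g}]
Splitting $\mathbb R^{n+1}_+$ along the cones $\Gamma_{2^k}(x)$ gives $g^*_{\lambda,\psi}(\vec f)\lesssim\sum_{k\geq0}2^{-kn\lambda/2}S_{2^k}(\vec f)$. With $s=\min(p,1)$, the functional $\|\cdot\|_{L^p(\nu)}^s$ is subadditive. So Theorem~\ref{thm:S} reduces the claim to the convergence of $\sum_k2^{-kns(\lambda/2-m)}$, which holds for $\lambda>2m$.
\end{proof}

\appendix
\section{The endpoint estimate}

We derive \eqref{weak} from \eqref{size}--\eqref{apriori} by the classical Calder\'on--Zygmund method. Let the $f_i$ be bounded and compactly supported, with $\|f_i\|_{L^1}=1$. We must show that $|\{S_1(\vec f)>\Lambda^m\}|\lesssim1/\Lambda$ for $\Lambda>0$.

Decompose $f_i=g_i+b_i$ at height $\Lambda$. Thus $\|g_i\|_{L^\infty}\leq2^n\Lambda$, $\|g_i\|_{L^1}\leq1$ and $b_i=\sum_Ib_{i,I}$, where $b_{i,I}$ has mean zero and is supported in a cube $I$ with $\avg{|f_i|}{I}>\Lambda$, and $\sum_I\|b_{i,I}\|_{L^1}\leq2$. Since $S_1\lesssim g^*_{\lambda,\psi}$, assumption \eqref{apriori} gives $\|S_1(\vec g)\|_{L^r}^r\lesssim\Lambda^{mr-1}$. Hence $|\{S_1(\vec g)>\Lambda^m/2\}|\lesssim1/\Lambda$. It remains to treat
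\[
\psi_t(\vec f)(y)-\psi_t(\vec g)(y)=\sum_{i=1}^mB_i(y,t),\quad
B_i(y,t)=\psi_t(g_1,\dotsc,g_{i-1},b_i,f_{i+1},\dotsc,f_m)(y).
\]

Let $c_I$ and $d_I$ be the center and diameter of $I$. For a small $c=c_n>0$, the set $\Omega=\{\max_iMf_i>c\Lambda\}$ contains all the balls $B(c_I,2d_I)$, and $|\Omega|\lesssim1/\Lambda$. Let $Z=\bigcup_{x\notin\Omega}\Gamma_1(x)$, $\varepsilon=\delta/m$ and $\varphi_t(z)=t^\varepsilon(t+|z|)^{-n-\varepsilon}$. For $(y,t)\in Z$, \eqref{poisson} shows that $\varphi_t*(|f_j|+|g_j|)(y)\lesssim\Lambda$ for every $j$. By \eqref{size}, the kernel of $\psi_t$ is bounded by $A\prod_j\varphi_t(y-z_j)$. Therefore $|B_i|\lesssim\Lambda^m$ on $Z$.

Next, $t+|y-c_I|\geq2d_I$ on $Z$. If $|y-c_I|\leq d_I$, then $t\geq d_I$, and we use \eqref{size} with $\varphi_t\leq t^{-n}$. Otherwise we use the mean zero of $b_{i,I}$ and \eqref{smooth}, comparing $z_i\in I$ with $c_I$. This gives $|B_i|\lesssim\Lambda^{m-1}\sum_I\|b_{i,I}\|_{L^1}k_I$ on $Z$, where
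\[
k_I(y,t)=t^{-n}\chi_{\{|y-c_I|\leq d_I\leq t\}}+\frac{d_I^\gamma\,t^\varepsilon}{(t+|y-c_I|)^{n+\varepsilon+\gamma}}\chi_{\{|y-c_I|>d_I\}} .
\]
Integrating first in $t$, we find $\int k_I\,dy\,dt/t\lesssim1$. By Fubini's theorem and the two bounds for $B_i$,
\[
\int_{\Omega^c}\int_{\Gamma_1(x)}|B_i|^2\dm\,dx\lesssim\Lambda^m\int_Z|B_i|\,\frac{dy\,dt}t\lesssim\Lambda^{2m-1}.
\]
Chebyshev's inequality on $\Omega^c$ completes the proof of \eqref{weak}.

\end{document}
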